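\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Uniform Decoupling for Convex Curves without Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By applying biorthogonality twice, we obtain $\ell^2L^6$ decoupling with constant $C(\log 2R)^3$ for every convex curve in the plane, with $C$ absolute. This gives a short, non-inductive proof of a theorem of Roy, and replaces its $R^\epsilon$ loss by a logarithmic one.
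\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Given $R\geq 2$, cut the $R^{-1}$-neighbourhood of the parabola $\{(t,t^2):0\leq t\leq 1\}$ into boxes $\theta$ of dimensions about $R^{-1/2}\times R^{-1}$. Write $D(R)$ for the best constant in
$$\Big\|\sum_\theta f_\theta\Big\|_{L^6(\R^2)}\leq D(R)\Big(\sum_\theta\|f_\theta\|_{L^6(\R^2)}^2\Big)^{1/2},\qquad \supp\widehat f_\theta\subseteq\theta.$$
The trivial bound is $D(R)\lesssim R^{1/4}$. Bourgain and Demeter showed that no power of $R$ is needed.
\begin{ltheorem}[\cite{BD}]\label{thm: BD}
For every $\epsilon>0$ we have $D(R)\lesssim_\epsilon R^\epsilon$.
\end{ltheorem}
A short bilinear proof appears in \cite{GLYZ}. Guth, Maldague and Wang lowered the loss by a high/low argument.
\begin{ltheorem}[\cite{GMW}]\label{thm: GMW}
There is an absolute constant $c$ such that $D(R)\lesssim(\log R)^c$.
\end{ltheorem}
Du \cite{Du} has recently reached $c=1$, using a telescoping argument inspired by Li and Yung \cite{LY}. Roy \cite{Roy} carried the method of \cite{GMW} over to arbitrary convex curves, with loss $R^\epsilon$; his result is Theorem \ref{thm: Roy} below. A different approach, based on the interlacing of triples with equal sums, was then found by Cushman, Demeter and Wu \cite{CDW1,CDW2}.
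\begin{ltheorem}[{\cite[\S1.2]{CDW2}}]\label{thm: CDW}
Partition $[0,1]$ into $M$ intervals, the shortest of length $\lambda$. For Schwartz functions with Fourier supports in the $\lambda^2$-neighbourhoods of the corresponding arcs of the parabola, $\ell^2L^6$ decoupling holds with constant $C_\epsilon M^\epsilon$.
\end{ltheorem}
They remark, omitting the details, that essentially the same proof gives a version for strictly convex curves. All of these arguments iterate, either over scales or over the number of intervals. We prove Roy's theorem with no iteration, and without using any of the results above.

\subsection{Main result}
Throughout, $\Gamma$ is the graph of a convex function $\gamma:[0,1]\to\R$ whose one-sided derivatives obey
\begin{equation}\label{eqn: normalisation}
0\leq\gamma_R'(0)\leq\gamma_L'(1)\leq 1.
\end{equation}
We keep the terminology of \cite{Roy}.
\begin{definition}[Caps and neighbourhoods]
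An \emph{$R^{-1}$-cap} consists of the points of $\Gamma$ at distance less than $R^{-1}$ from some supporting line. The least number of such caps that cover $\Gamma$ is $N(\Gamma,R^{-1})$. We put
$$\mathcal N_{R^{-1}}(\Gamma):=\{\xi\in\R^2:\xi_1\in[0,1],\ |\xi_2-\gamma(\xi_1)|\leq R^{-1}\},$$
and for an interval $J$ we define $f_J$ by $\widehat f_J(\xi):=\chi_J(\xi_1)\widehat f(\xi)$.
\end{definition}
\begin{definition}[Ideal partition]
A family $\J$ of intervals with union $[0,1]$ is an \emph{ideal partition} if
\begin{enumerate}[label=(J\arabic*)]
\item $(b-a)(\gamma_L'(b)-\gamma_R'(a))\leq 2R^{-1}$ for each $[a,b]\in\J$;
\item $\#\J\leq c_\epsilon R^\epsilon N(\Gamma,R^{-1})$, where $c_\epsilon$ depends on $\epsilon$ alone;
\item $|J|\geq R^{-1}$ for each $J\in\J$.
\end{enumerate}
\end{definition}
\begin{ltheorem}[{\cite[\S1.2]{Roy}}]\label{thm: Roy}
Given $\epsilon>0$ and $R\geq1$, one can choose an ideal partition $\J$ so that every $f\in\mathcal S(\R^2)$ with Fourier support in $\mathcal N_{R^{-1}}(\Gamma)$ satisfies
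$$\|f\|_{L^6(\R^2)}\leq C_\epsilon R^\epsilon\Big(\sum_{J\in\J}\|f_J\|_{L^6(\R^2)}^2\Big)^{1/2},$$
with $C_\epsilon$ independent of $\Gamma$ and $R$.
\end{ltheorem}
We prove the following stronger statement.
\begin{theorem}\label{thm: main}
There is an absolute constant $C$ with the following property. For every $\Gamma$ as above and every $R\geq 1$, there is a partition $\J$ of $[0,1]$ into dyadic intervals satisfying \textup{(J1)}, \textup{(J3)} and
\begin{equation}\label{eqn: count}
\#\J\leq C\log(2R)\,N(\Gamma,R^{-1}),
\end{equation}
such that every $f\in\mathcal S(\R^2)$ with Fourier support in $\mathcal N_{R^{-1}}(\Gamma)$ satisfies
\begin{equation}\label{eqn: main}
\|f\|_{L^6(\R^2)}\leq C(\log 2R)^3\Big(\sum_{J\in\J}\|f_J\|_{L^6(\R^2)}^2\Big)^{1/2}.
\end{equation}
\end{theorem}
Since $(\log 2R)^3\lesssim_\epsilon R^\epsilon$, this contains Theorem \ref{thm: Roy}.
\begin{remark}
The loss is logarithmic and the partition does not involve $\epsilon$. Both points were left open in \cite[\S1.2]{Roy}. For $\gamma(t)=t^2/2$ the intervals of $\J$ have length comparable to $R^{-1/2}$, and \eqref{eqn: main} is a version of Theorem \ref{thm: GMW} with $c=3$.
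\end{remark}
\begin{remark}
We have not optimised the exponent $3$. Our constant depends on $R$ rather than on $\#\J$, so we do not recover Theorem \ref{thm: CDW}.
\end{remark}

\subsection{Motivation}
The proof in \cite{Roy} builds boxes at many scales, prunes wave packets at each of them, and ends with a broad/narrow iteration. The shortest earlier route that we know is the one indicated in \cite{CDW2}. It has three parts: the interlacing of triple sums, an estimate for planar sectors (derived in \cite{CDW1} from the Hilbert transform and Riesz--Thorin interpolation), and an induction on the number of intervals. Our aim is to show that none of these is needed. Apart from the choice of partition, we use one geometric fact, an overlap bound for differences of two arcs (Lemma \ref{lemma: boxes}). The analytic tools are Plancherel's theorem and the inequalities of H\"older and Young.

\subsection{Features of the argument}
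\subsubsection*{One step for each height}
We ignore logarithms in this sketch. Suppose that $\sum_J\|f_J\|_\infty^2=1$, and put $E=\sum_J\|f_J\|_2^2$. We want the set where $|f|^2\gg K$ to have measure $O(K^{-3}E)$. Group the intervals $J$ into about $K$ blocks $I$, each carrying a share $1/K$ of $\sum_J\|f_J\|_\infty^2$, and let $g=\sum_I|f_I|^2$. The diagonal part $\sum_J|f_J|^2$ of $g$ is at most $1$. Biorthogonality of the intervals $J$ shows that the off-diagonal part $H$ has $\|H\|_2^2\lesssim E/K$.

Now expand $|f|^2$ in the products $f_{I'}\overline{f_I}$. The region where $|H|\leq1$ contributes $O(K)$ pointwise. By biorthogonality of the blocks, the other region contributes $O(\|H\|_2)$ in $L^2$. So the set in question has measure $O(K^{-2}\|H\|_2^2)=O(K^{-3}E)$.

\subsubsection*{Earlier ideas}
Biorthogonality goes back to Fefferman \cite{Fef} and C\'ordoba \cite{Cor}, and for general convex curves to Seeger and Ziesler \cite{SZ}. The high/low splitting of a square function, a localised $L^4$ estimate on its high set, and the form of Theorem \ref{thm: mixed} come from \cite{GMW} (see also \cite{GSW}), and all three appear in \cite{Roy}. Forming blocks by their content rather than their length, and isolating the off-diagonal differences within a block, are ideas of \cite{CDW1}. The truncations are those of the Marcinkiewicz interpolation theorem. The new point, as far as we know, is that when the blocks are matched to the height $K$, the $L^4$ estimate \emph{inside} the blocks already gives the bound for which \cite{GMW,Roy} prune at every scale.

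\subsection{Notation}
Logarithms are to base $2$, and we abbreviate
$$\delta:=R^{-1},\qquad\Lambda:=\log(2R).$$
We write $X\lesssim Y$ for $X\leq CY$ with $C$ absolute; a subscript records any dependence of $C$. Norms are taken over $\R^2$. The dilate of an interval or parallelogram $P$ by a factor $r$ about its centre is $r\cdot P$. For intervals, $I<I'$ means $\max I\leq\min I'$.

Fix a smooth $\widehat\phi:\R^2\to[0,1]$ that equals $1$ on $[-1,1]^2$ and is supported in $\frac32\cdot[-1,1]^2$. Composing it with an affine map gives, for each parallelogram $P$, a function $\phi_P$ with
\begin{equation}\label{eqn: bump}
\chi_P\leq\widehat\phi_P\leq\chi_{\frac32\cdot P},\qquad\|\phi_P\|_1=\|\phi\|_1\lesssim1.
\end{equation}
We use the same linear part for all translates of $P$, so that translating $P$ does not change $|\phi_P|$.

\section{Preliminaries}\label{sec: prelim}
Continue $\gamma$ linearly to $\R$, with slope $\gamma_R'(0)$ on the left and $\gamma_L'(1)$ on the right. Its right derivative, written $\gamma'$, is non-decreasing with values in $[0,1]$. Put $\Gamma(t):=(t,\gamma(t))$, and for $I=[a,b]$ put
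$$\Delta(I):=\gamma_L'(b)-\gamma_R'(a),\qquad v(I):=\gamma(b)-\gamma(a),\qquad\theta_I:=\{\xi:\xi_1\in I,\ |\xi_2-\gamma(\xi_1)|\leq5\delta\}.$$

\subsection{Constructing the ideal partition}
Call a dyadic interval $J\subseteq[0,1]$ \emph{flat} if $|J|\,\Delta(3\cdot J)\leq2\delta$, and let $\J$ consist of the maximal flat intervals. Every dyadic interval of length at most $2\delta$ is flat, so $\J$ partitions $[0,1]$.

\medskip\noindent\textit{Verifying} (J1) \textit{and} (J3): The first holds because $\Delta(J)\leq\Delta(3\cdot J)$. For the second, either $J=[0,1]$, or the parent of $J$ is not flat and so is longer than $2\delta$. In particular $\#\J\leq R$, and at most $\Lambda$ lengths occur in $\J$.

\medskip
List the members of $\J$ of a given length $\lambda<1$ as $J_1<J_2<\cdots$. The parent of $J_i$ is not flat, and its triple lies in $7\cdot J_i$, so $\Delta(7\cdot J_i)>\delta/\lambda$. Since $7\cdot J_{i+5}$ lies between $3\cdot J_i$ and $3\cdot J_{i+10}$, we get
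\begin{equation}\label{eqn: slopes}
\gamma'(t')-\gamma'(t)\geq\delta/\lambda\qquad\text{for}\quad t\in3\cdot J_i,\quad t'\in3\cdot J_{i'},\quad i'\geq i+10.
\end{equation}

\medskip\noindent\textit{Verifying} \eqref{eqn: count}: Suppose a $\delta$-cap contains points $\Gamma(t_1),\dots,\Gamma(t_n)$ lying over $n\geq6$ different intervals $J_i$, taken in increasing order. The chords over $[t_1,t_3]$ and $[t_{n-2},t_n]$ have length at least $\lambda$ and lie in a strip of width $2\delta$. Each therefore makes an angle $O(\delta/\lambda)$ with the strip. Their slopes lie in $[0,1]$, and so differ by $O(\delta/\lambda)$. By \eqref{eqn: slopes} and convexity,
$$\Big\lfloor\frac{n-5}{10}\Big\rfloor\frac\delta\lambda\leq\gamma'(t_{n-2})-\gamma'(t_3)\lesssim\frac\delta\lambda,$$
whence $n\lesssim1$. Thus a cap meets the arcs over $O(\Lambda)$ members of $\J$, which proves \eqref{eqn: count}.

\subsection{Separated families}
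\begin{definition}\label{def: separated}
A finite family of intervals of the form $[t_0+a\lambda,t_0+(a+1)\lambda]$, with $a\in\Z$ and with fixed $t_0\in\R$ and $\lambda\in[\delta,6]$, is \emph{separated} if
$$v(I')-v(I)\geq\delta\qquad\text{for all members }I<I'.$$
A pair $(I,I')$ of members is \emph{distant} if $I<I'$ and $I\cap I'=\emptyset$.
\end{definition}
Sort the intervals $J_i$ above according to $\lambda$, to $i$ modulo $10$, and to $\lambda^{-1}\min J_i$ modulo $3$. This splits $\J$ into at most $30\Lambda$ \emph{classes} (if $\J=\{[0,1]\}$, there is just one). By \eqref{eqn: slopes}, the triples $3\cdot J$ of the intervals in one class form a separated family contained in $[-1,2]$.

We record two simple facts. Let $I<I'$ have the same length, and let $s$ be any number with $\gamma'\leq s$ on $I$ and $\gamma'\geq s$ on $I'$, for instance $s=\gamma'(\max I)$. Then
\begin{equation}\label{eqn: rise}
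v(I')-v(I)=\int_{I\cup I'}|\gamma'-s|.
\end{equation}
Next, each member of a separated family touches at most two others. Expanding the square, we find that any complex numbers $z_I$ indexed by the family satisfy
\begin{equation}\label{eqn: expand}
\Big|\sum_Iz_I\Big|^2\leq3\sum_I|z_I|^2+2\operatorname{Re}\sum_{(I,I')\text{ distant}}z_{I'}\overline{z_I}.
\end{equation}

\subsection{Reduction to a mixed norm estimate}
The remaining sections prove the following.
\begin{theorem}\label{thm: mixed}
Let $\C$ be a separated family contained in $[-1,2]$. For each $J\in\C$, let $u_J\in L^2\cap L^\infty$ have Fourier support in $\theta_J$. Then
$$\Big\|\sum_{J\in\C}u_J\Big\|_6^6\lesssim\Lambda^{10}\Big(\sum_{J\in\C}\|u_J\|_\infty^2\Big)^2\sum_{J\in\C}\|u_J\|_2^2.$$
\end{theorem}
\begin{proof}[Proof of Theorem \ref{thm: main}, assuming Theorem \ref{thm: mixed}]
It suffices to decouple each class with constant $O(\Lambda^{5/2})$, since Cauchy--Schwarz over the classes costs only $O(\Lambda^{1/2})$. So let $J$ run over one class, discard any $f_J$ that vanish, and normalise $a_J:=\|f_J\|_6$ so that $\sum_Ja_J^2=1$. Note that $f_J\in L^2\cap L^\infty$.

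If $J$ has centre $c$, flatness gives $|\gamma(t)-\gamma(c)-\gamma'(c)(t-c)|\leq2\delta|t-c|/|J|$ on $3\cdot J$. Hence the parallelogram
$$P_J:=\{\xi:\xi_1\in J,\ |\xi_2-\gamma(c)-\gamma'(c)(\xi_1-c)|\leq2\delta\}$$
contains the Fourier support of $f_J$, and $\frac32\cdot P_J\subseteq\theta_{3\cdot J}$. For $k\in\Z$ define
$$A_{J,k}:=\{2^ka_J<|f_J|\leq2^{k+1}a_J\},\qquad f_{J,k}:=\phi_{P_J}*(f_J\chi_{A_{J,k}}),\qquad F_k:=\sum_Jf_{J,k}.$$
Then $\sum_Jf_J=\sum_kF_k$ pointwise, by dominated convergence. Also $f_{J,k}$ has Fourier support in $\theta_{3\cdot J}$, and $\|f_{J,k}\|_\infty\lesssim2^ka_J$. By Plancherel,
$$\sum_k2^{4k}\|F_k\|_2^2=\sum_{k,J}2^{4k}\|f_{J,k}\|_2^2\leq\sum_{k,J}a_J^{-4}\int_{A_{J,k}}|f_J|^6=1.$$
Therefore $B:=\sum_k2^{4k}|F_k|^2$ has integral at most $1$, and Theorem \ref{thm: mixed} gives $\sum_k\|F_k\|_6^6\lesssim\Lambda^{10}$.

Fix a point where $0<B<\infty$, and choose $n\in\Z$ with $2^n\leq B^{1/6}<2^{n+1}$. The terms with $k>n$ obey $|F_k|\leq2^{-2k}B^{1/2}$, and those with $k<n-\Lambda$ obey $|F_k|\lesssim2^k\#\J\leq2^kR$. Both ranges sum to $O(B^{1/6})$. Applying H\"older's inequality to the $O(\Lambda)$ other terms yields
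$$\Big|\sum_kF_k\Big|^6\lesssim B+\Lambda^5\sum_k|F_k|^6.$$
This is trivially true where $B=0$, so it holds almost everywhere. Integrating, $\|\sum_Jf_J\|_6^6\lesssim\Lambda^{15}$.
\end{proof}

\section{Difference boxes and the high/low decomposition}
\subsection{Difference boxes}
The next lemma is our form of biorthogonality. It will be applied once to $\C$ and once to the blocks.
\begin{lemma}\label{lemma: boxes}
Let $\I$ be a separated family. There are Schwartz functions $\phi_{I,I'}$, indexed by the distant pairs, with the following properties. Sums over $(I,I')$ run over the distant pairs.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\widehat\phi_{I,I'}=1$ on $\theta_{I'}-\theta_I$.
\item For any $w_{I,I'}\in L^2$,
$$\Big\|\sum_{(I,I')}\phi_{I,I'}*w_{I,I'}\Big\|_2^2\lesssim\Lambda\sum_{(I,I')}\|w_{I,I'}\|_2^2.$$
\item For any $w_I\in L^\infty$,
$$\Big\|\sum_{(I,I')}\phi_{I,I'}*(w_{I'}\overline{w_I})\Big\|_\infty\lesssim\Lambda\,\#\I\,\Big\|\sum_{I\in\I}|w_I|^2\Big\|_\infty.$$
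\end{enumerate}
\end{lemma}
\begin{proof}
Replacing $\gamma(t)$ by $\gamma(t_0+\lambda t)$ affects neither the values of $v$ nor the conclusions. So we may assume that $\I$ consists of intervals $I_a:=[a,a+1]$ with $a$ in a set $S\subset\Z$. The numbers $s_a:=v(I_a)$, defined for all $a\in\Z$, are non-decreasing and lie in $[0,6]$.

Take $a,b\in S$ with $d:=b-a\geq2$. Since $s_b-s_a\geq\delta$, there are unique $h\in\{\delta,2\delta,4\delta,\dots\}$ and $\nu\in h\Z$ with
$$h\leq s_b-s_a<2h,\qquad\nu\leq s_a<\nu+h.$$
We call $(h,\nu)$ the \emph{type} of the pair. Only $O(\Lambda)$ values of $h$ occur, and $[s_a,s_b]\subseteq[\nu,\nu+3h)$. Let $\phi_{I_a,I_b}$ be the function \eqref{eqn: bump} attached to the parallelogram
$$\Gamma(b)-\Gamma(a)+P_{h,\nu},\qquad\text{where}\quad P_{h,\nu}:=\{\zeta:|\zeta_1|\leq1,\ |\zeta_2-\nu\zeta_1|\leq18h\}.$$

\medskip\noindent\underline{Fourier support:} Apply \eqref{eqn: rise} to $I_a$ and $I_b$. The number $s$ there lies in $[s_a,s_b]$, so
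$$\int_{I_a\cup I_b}|\gamma'-\nu|\leq(s_b-s_a)+2|s-\nu|\leq8h.$$
If $\xi\in\theta_{I_b}$ and $\eta\in\theta_{I_a}$, then $\zeta:=(\xi-\Gamma(b))-(\eta-\Gamma(a))$ therefore satisfies $|\zeta_1|\leq1$ and $|\zeta_2-\nu\zeta_1|\leq8h+10\delta\leq18h$. This proves (i).

\medskip\noindent\underline{Orthogonality:} By Plancherel and Cauchy--Schwarz, (ii) follows once we show that, for each $h$, a point $\xi$ lies in the supports of only $O(1)$ of the functions $\widehat\phi_{I_a,I_b}$ with that value of $h$. Suppose that $\xi\in\Gamma(b)-\Gamma(a)+\frac32\cdot P_{h,\nu}$. Then $|\xi_1-d|\leq\frac32$. This leaves at most four choices for $d$, and it implies $\xi_1\geq d/4$. Fix $d$, and write $\Gamma(a+d)-\Gamma(a)=(d,d\,m_a)$, so that
$$m_a=\frac{s_a+s_{a+1}+\dots+s_{a+d-1}}{d}\in[s_a,s_b].$$
As $|m_a-\nu|\leq3h$, we have $|\xi_2-m_a\xi_1|\lesssim h$, and hence $|m_a-\xi_2/\xi_1|\lesssim h/d$. On the other hand, $m_a$ is non-decreasing in $a\in\Z$, and for each pair under consideration
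$$m_{a+1}-m_a=\frac{s_b-s_a}{d}\geq\frac hd.$$
The relevant values $m_a$ are thus spaced at least $h/d$ apart, and there are $O(1)$ choices for $a$.

\medskip\noindent\underline{Pointwise bound:} Let $S_{h,\nu}:=\{a\in S:\nu\leq s_a<\nu+3h\}$. All pairs of type $(h,\nu)$ have both indices in $S_{h,\nu}$, and their kernels have the same modulus $|\phi_{P_{h,\nu}}|$. By Cauchy--Schwarz, their contribution to the sum in (iii) is at most
$$|\phi_{P_{h,\nu}}|*\Big(\sum_{a\in S_{h,\nu}}|w_{I_a}|\Big)^2\lesssim\#S_{h,\nu}\,\Big\|\sum_{I\in\I}|w_I|^2\Big\|_\infty.$$
Since $\sum_{\nu\in h\Z}\#S_{h,\nu}=3\,\#\I$ for each $h$, this proves (iii).
\end{proof}

\subsection{Blocks}\label{sec: blocks}
From now on, $\C$ and $u_J$ are as in Theorem \ref{thm: mixed}. By homogeneity we may assume that
\begin{equation}\label{eqn: sup normalisation}
\sum_{J\in\C}\|u_J\|_\infty^2=1,\qquad\text{and we put}\qquad E:=\sum_{J\in\C}\|u_J\|_2^2.
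\end{equation}
The \emph{mass} of an interval $I$ is $\sum_{J\subseteq I}\|u_J\|_\infty^2$. Let $\lambda_0$ be the length of the members of $\C$, let $t_0$ be their leftmost endpoint, and let $T$ be the shortest interval $[t_0,t_0+2^n\lambda_0]$, $n\geq0$, that contains them all. Then $|T|\leq6$.

Fix $K\geq1$. Starting from $T$, bisect every interval that has mass greater than $1/K$ and is longer than $\lambda_0$. When this stops, discard the intervals that contain no member of $\C$, and call the others \emph{blocks}. They have the following properties.
\begin{enumerate}[label=(B\arabic*)]
\item Each $J\in\C$ lies in exactly one block, and the blocks have $O(\Lambda)$ different lengths.
\item A block containing two or more members of $\C$ has mass at most $1/K$.
\item The blocks of a given length form a separated family with at most $2K$ members.
\end{enumerate}
The first two are immediate. For (B3), fewer than $K$ intervals of any one length are bisected, which gives the count. If $I<I'$ are blocks of equal length, choose members $J\subseteq I$ and $J'\subseteq I'$ of $\C$. Then \eqref{eqn: rise}, with the same $s$ for both pairs, gives $v(I')-v(I)\geq v(J')-v(J)\geq\delta$.

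\subsection{High/low decomposition}
Let $\I$ be the family of blocks of one length. For $I\in\I$, the function $u_I:=\sum_{J\subseteq I}u_J$ has Fourier support in $\theta_I$. Define
$$g:=\sum_{I\in\I}|u_I|^2,\qquad H:=\sum_{I\in\I}\ \sum_{\substack{J,J'\subseteq I\\(J,J')\text{ distant in }\C}}u_{J'}\overline{u_J}.$$
Applying \eqref{eqn: expand} inside each block, summing, and using \eqref{eqn: sup normalisation}, we obtain
\begin{equation}\label{eqn: high low}
g\leq3+2|H|.
\end{equation}
We regard $H$ as the high part of $g$; the low part is bounded by $3$. The first lemma below says that $H$ is small in $L^2$. The second says that $H$ controls the large values of $\sum_Iu_I$.
\begin{lemma}[High Lemma]\label{lemma: high}
We have $\|H\|_2^2\lesssim\Lambda E/K$.
\end{lemma}
\begin{lemma}[Splitting Lemma]\label{lemma: splitting}
There is a function $V\geq0$ with
$$\Big|\sum_{I\in\I}u_I\Big|^2\lesssim\Lambda K+V\qquad\text{and}\qquad\|V\|_2^2\lesssim\Lambda\|H\|_2^2.$$
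\end{lemma}
\begin{proof}[Proof of the High Lemma]
We use Lemma \ref{lemma: boxes} for the family $\C$. By (i), each term of $H$ is unchanged by convolution with $\phi_{J,J'}$. Hence (ii) and (B2) give
\[\|H\|_2^2\lesssim\Lambda\sum_{I\in\I}\ \sum_{\substack{J,J'\subseteq I\\J\neq J'}}\|u_{J'}\|_\infty^2\|u_J\|_2^2\leq\frac{\Lambda E}{K}.\qedhere\]
\end{proof}
\begin{proof}[Proof of the Splitting Lemma]
This time we use Lemma \ref{lemma: boxes} for the family $\I$, as (B3) allows. Let $\Omega:=\{|H|\leq1\}$. By \eqref{eqn: high low}, we have $g\leq5$ on $\Omega$ and $g\leq5|H|$ off $\Omega$. By (i), the sum over the distant pairs of $\I$ splits as
$$\sum_{(I,I')}u_{I'}\overline{u_I}=\sum_{(I,I')}\phi_{I,I'}*(u_{I'}\overline{u_I}\chi_\Omega)+\sum_{(I,I')}\phi_{I,I'}*(u_{I'}\overline{u_I}\chi_{\Omega^c})=:\Sigma_1+\Sigma_2.$$
Part (iii), with $w_I=u_I\chi_\Omega$, gives $\|\Sigma_1\|_\infty\lesssim\Lambda K$. Part (ii) gives
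$$\|\Sigma_2\|_2^2\lesssim\Lambda\int_{\Omega^c}g^2\lesssim\Lambda\|H\|_2^2.$$
Finally, \eqref{eqn: expand} and \eqref{eqn: high low} show that $|\sum_Iu_I|^2\leq9+6|H|+2|\Sigma_1|+2|\Sigma_2|$, so we may take $V:=|H|+|\Sigma_2|$.
\end{proof}

\section{Main estimate}
\begin{proof}[Proof of Theorem \ref{thm: mixed}]
Keep the normalisation \eqref{eqn: sup normalisation}, and let $u:=\sum_{J\in\C}u_J$. By Plancherel, $\|u\|_2^2=E$, and by Cauchy--Schwarz, $|u|^2\leq\#\C\leq3R$.

Given $K\geq1$, form the blocks of \S\ref{sec: blocks}. By (B1), $u$ is a sum of $O(\Lambda)$ functions $\sum_{I\in\I}u_I$, one for each length. Lemmas \ref{lemma: high} and \ref{lemma: splitting} bound the squared modulus of each of them by $O(\Lambda K)$ plus a function of $L^2$ norm $O(\Lambda\sqrt{E/K})$. Cauchy--Schwarz over the lengths then produces an absolute constant $A\geq1$ and a function $V_K\geq0$ with
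$$|u|^2\leq A\Lambda^3K+V_K,\qquad\|V_K\|_2^2\lesssim\Lambda^6E/K.$$
On the set $U_K:=\{2A\Lambda^3K<|u|^2\leq4A\Lambda^3K\}$ we have $|u|^2\leq2V_K$, and so
$$\int_{U_K}|u|^6\lesssim\Lambda^3K\,\|V_K\|_2^2\lesssim\Lambda^9E.$$
Only $O(\Lambda)$ of the sets $U_1,U_2,U_4,\dots$ are non-empty. Outside their union $|u|^2\leq2A\Lambda^3$, so that region contributes $O(\Lambda^6\|u\|_2^2)=O(\Lambda^6E)$. Adding up, $\|u\|_6^6\lesssim\Lambda^{10}E$. This proves Theorem \ref{thm: mixed}, and with it Theorem \ref{thm: main}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $\ell^2$ decoupling conjecture}, Ann. of Math. (2) \textbf{182} (2015), 351--389.
\bibitem{Cor} A. C\'ordoba, \emph{A note on Bochner--Riesz operators}, Duke Math. J. \textbf{46} (1979), no.~3.
\bibitem{CDW1} A. Cushman, C. Demeter and S. Wu, \emph{Near optimal three-fold additive energy bound for points on convex curves}, arXiv:2608.12316 (2026).
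\bibitem{CDW2} A. Cushman, C. Demeter and S. Wu, \emph{Diameter-free reverse inequalities and superorthogonality}, arXiv:2609.13105 (2026).
\bibitem{Du} J. Du, \emph{Parabola decoupling inequalities with constant loss}, arXiv:2612.14426 (2026).
\bibitem{Fef} C. Fefferman, \emph{A note on spherical summation multipliers}, Israel J. Math. \textbf{15} (1973), 44--52.
\bibitem{GLYZ} S. Guo, Z. K. Li, P.-L. Yung and P. Zorin-Kranich, \emph{A short proof of $\ell^2$ decoupling for the moment curve}, Amer. J. Math. \textbf{143} (2021), 1983--1998.
\bibitem{GMW} L. Guth, D. Maldague and H. Wang, \emph{Improved decoupling for the parabola}, J. Eur. Math. Soc. \textbf{26} (2024), 875--917.
\bibitem{GSW} L. Guth, N. Solomon and H. Wang, \emph{Incidence estimates for well spaced tubes}, Geom. Funct. Anal. \textbf{29} (2019), 1844--1863.
\bibitem{LY} Z. K. Li and P.-L. Yung, \emph{An improved high-low method for the parabola}, arXiv:2609.33949 (2026).
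\bibitem{Roy} H. Roy, \emph{Uniform decoupling for convex curves}, arXiv:2505.02981 (2025).
\bibitem{SZ} A. Seeger and S. Ziesler, \emph{Riesz means associated with convex domains in the plane}, Math. Z. \textbf{236} (2001), 643--676.
\end{thebibliography}
\end{document}
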